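# Exact Probabilities for Quantum Evaporation from a Superfluid with a Phonon-Roton Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

The one-to-one scattering of atoms, phonons and rotons at a diffuse superfluid surface is solved in closed form. We construct a family of density functionals which reproduce any prescribed bulk density, chemical potential and phonon-roton dispersion law. Their self-consistent surface profile is known exactly, and their linearised equations at normal incidence reduce without approximation to a scalar Wiener-Hopf problem. The same reduction holds at every angle for a companion model with a prescribed profile. A single formula then gives all the evaporation, condensation and reflection probabilities in terms of two surface lengths and the wave vectors of the open channels. In these models $R^+$ rotons always evaporate atoms more efficiently than $R^-$ rotons, and the normal reflection of $R^+$ rotons obeys an exponential bound. The $R^-$ evaporation probability is below $1/4$ whether or not phonons are allowed, with no matrix element assumed to vanish. We also obtain a parameter-free sum rule for the reflection probabilities and compare it with published numerical results.

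## I. Introduction

A phonon or a roton reaching the surface of superfluid $^4$He can give all its energy to one atom, which then leaves the liquid [1,2]. The kinematics of the process is simple. Its probability is much harder to obtain, because the dispersion law is not monotonic and the density varies on the scale of the roton wavelength.

Let $\varepsilon(q)$ be the bulk dispersion law, and let $\varepsilon_a(q)=|\mu|+\hbar^2q^2/2m$, with $|\mu|=7.15$ K, be the energy of a free atom. The energy $E=\hbar\omega$ and the parallel wave vector $q_x$ are conserved. The normal wave numbers of the open channels are the positive roots of

$$\varepsilon\Big(\sqrt{q_x^2+k_j^2}\Big)=E,\qquad \varepsilon_a\Big(\sqrt{q_x^2+k_a^2}\Big)=E. \tag{1}$$

Here $j=p,-,+$ labels phonons, $R^-$ rotons and $R^+$ rotons, and $k_p<k_-<k_+$. We number the regions of the spectrum as in Ref. [3]:

| Region | I | II | III | IV | V | VI |
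|---|---|---|---|---|---|---|
| Open channels | $a,p$ | $a,+,-,p$ | $a,+,-$ | $+,-$ | $+$ | $a,+$ |

The probability that an excitation $i$ is scattered into $j$ is denoted by $P_{ij}$.

The classical trajectories studied by Maris [4] give no evaporation by rotons below the maxon energy. Quantum corrections were treated perturbatively in Ref. [5]. Dalfovo *et al.* [3] solved numerically the linearised time dependent density functional (TDDF) equations of the Orsay-Trento functional [6] in region III. They found $P_{+a}>P_{-a}$ and a very small $P_{++}$. Assuming $P_{++}=0$, they expressed all the probabilities through one unknown function and deduced $P_{-a}\le1/4$. The calculation was extended to normal incidence in Ref. [7], where a one-parameter description was obtained by setting six probabilities to zero. Later numerical work used Beliaev's equations, with and without backflow [8], and a microscopic theory including inelastic processes [9].

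The closest analytic result is that of Tanatarov *et al.* [10], who solved nonlocal hydrodynamics with an arbitrary dispersion law by the Wiener-Hopf method. Their liquid ends at a sharp boundary and there are no free atoms, so evaporation is absent. We know of no exact solution containing both rotons and atoms.

In this paper we give such a solution. It requires two steps:

- We construct a functional which reproduces $\varepsilon(q)$ and $\mu$, and whose linearised equations are the sum of a bulk operator and a free atom operator with an exponential weight.
- We map any equation of this kind onto a Wiener-Hopf problem. The liquid and the vacuum correspond to complementary parts of one real axis, and the probabilities depend only on the positions of the open channels on that axis.

The method uses several classical ideas. Writing an interface energy as a square goes back to Bogomol'nyi [11], and the removal of an excluded volume to Tonks [12]. The Schrödinger equation with a Fermi step was solved by Eckart [13], and a fourth-order analogue is treated in Ref. [14]. The factorisation we use is the one by which Rosenblum diagonalised self-adjoint Toeplitz operators [15], whose scattering theory is developed in Ref. [16].

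Our functional is not the Orsay-Trento one, and we do not claim better agreement with experiment. The theory is self-consistent at normal incidence, while at oblique incidence the profile is prescribed. As in Refs. [3,7], only one-to-one processes are included.

Section II defines the models and Sec. III the fluxes. The exact solution is stated in Sec. IV and its consequences are derived in Sec. V. The longer proofs are in the Appendices.

## II. A solvable density functional theory

### A. Normal incidence

We consider planar configurations $\Psi=\sqrt\rho\,e^{i\theta}$, with the liquid on the side $z>0$. Far outside the liquid the density decays as $e^{z/a}$, where

$$a=\frac{\hbar}{\sqrt{8m|\mu|}}=0.46\ \text{Å}. \tag{2}$$

We use the co-ordinate $y=z/a$ and units $\hbar=2m=a=1$, so that $|\mu|=1/4$. Densities are measured in units of the bulk density $\rho_0$. We write $\partial=d/dy$ and $p=-i\partial$.

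For the grand canonical energy per unit area we take, up to a constant,

$$\Omega=\int\!dy\,\rho\,\theta'^2+\frac14\sup_\lambda\int\!dy\Big[-2\lambda s-\frac{\lambda^2}{\rho}-\lambda K(p)\lambda\Big],\qquad s=\frac{\rho'}{\rho}-1+\rho . \tag{3}$$

Here $\lambda(y)$ is a real auxiliary function and $K(p)$ is an even convolution operator. When $1/\rho+K$ is positive, the second term equals $\frac14\int s\,(1/\rho+K)^{-1}s$. For $K=0$ its integrand is

$$\tfrac14\rho s^2=\big[(\sqrt\rho)'\big]^2+\tfrac14\rho(1-\rho)^2-\tfrac14(2\rho-\rho^2)' . \tag{4}$$

This consists of the quantum pressure, the term $-\mu\rho$, a two-body attraction, a three-body repulsion and a total derivative. The kernel $K$ adds finite range correlations which begin at second order in the density, so a dilute gas consists of free atoms.

The dynamics is translation and Galilean invariant. The functional is adapted to one orientation of the surface, and the opposite orientation is described by its mirror image.

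The choice $\lambda=0$ shows that $\Omega\ge0$. Equality holds only if $\theta'=0$ and $s=0$. Hence, for every $K$, the ground state surface is, up to a translation,

$$\rho(y)=n(y)\equiv\frac1{1+e^{-y}} . \tag{5}$$

We can therefore use $K$ to fit the spectrum, and we set

$$1+K(p)=\frac{p^2(1+p^2)}{\varepsilon(p)^2}. \tag{6}$$

We assume that $\varepsilon(p)^2/p^2$ is smooth, even and positive, and that $\varepsilon(p)/p^2$ has a positive limit at infinity. Then $1+K$ lies between two positive constants, and $1/n+K=1+K+e^{-y}$ is positive. The way in which the measured curve is continued above the energies of interest will not affect the probabilities.

Let $\xi(y)e^{-i\omega t}$ be a small displacement of the fluid, so that $\delta\rho=-(n\xi)'$. In Appendix A we show that the linearised TDDF equations, including both particle-hole and hole-particle components, are

$$(1+K+e^{-y})\lambda=\xi''+\xi',\qquad \omega^2n\,\xi=\lambda''-\lambda' . \tag{7}$$

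Elimination of $\xi$ gives

$$\big[B(p)+e^{-y/2}A(p)\,e^{-y/2}\big]\lambda=0, \tag{8}$$

with

$$B(p)=[1+K(p)]\,[\varepsilon(p)^2-\omega^2],\qquad A(p)=\big(p^2+\tfrac14\big)^2-\omega^2 . \tag{9}$$

The real zeros of $B$ are the phonons and rotons of the prescribed spectrum. Those of $A$ are the free atoms.

### B. Thickness of the surface

The thickness can be varied without losing self-consistency. In ordinary units, let $M(z)=\int_{-\infty}^z\rho\,dz'$, and choose a volume $b$ of either sign with $b\rho_0<1$. Define

$$\tilde z=z-bM,\qquad \tilde\rho=\frac{\rho}{1-b\rho}.$$

We keep the ordinary flow energy. We evaluate the second term of Eq. (3) on $\tilde\rho(\tilde z)$, measuring $\tilde\rho$ in units of its bulk value.

In a planar flow $M$ labels the fluid elements. For each element $z$ and $\tilde z$ differ by a constant, and $\tilde\rho\,d\tilde z=\rho\,dz$. The equations of motion in the variable $y=\tilde z/a$ are therefore unchanged. In the ground state $dz/dy$ tends to $a$ in the vacuum and to

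$$\ell=\frac{a}{1-b\rho_0} \tag{10}$$

in the liquid. A bulk wave $e^{ipy}$ thus has wave number $p/\ell$, and the prescribed spectrum is recovered by using $\varepsilon(p/\ell)$ in Eqs. (6) and (9). We obtain a self-consistent functional for every $\ell>0$, always with the same $\rho_0$, $\mu$ and $\varepsilon(q)$.

### C. Oblique incidence

For $q_x\ne0$ we define a linear model directly. The Fermi profile has the property $1/\rho=1/\rho_0+1/\rho_{\rm tail}$, where $\rho_{\rm tail}=\rho_0e^y$. We postulate the same composition law for the inverse density response.

The bulk response is $-2\rho_0Z\varepsilon/(\varepsilon^2-E^2)$. The weight $Z(q)$ is smooth and positive, tends to 1 at large $q$, and may include backflow effects. The response of the dilute tail is $-2\sqrt{\rho_{\rm tail}}\,[\varepsilon_a/(\varepsilon_a^2-E^2)]\sqrt{\rho_{\rm tail}}$. Adding the inverses gives Eq. (8) for $\lambda=\delta\rho$, with

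$$B(p)=\ell\,\frac{\varepsilon^2-E^2}{Z\varepsilon}\bigg|_{q^2=q_x^2+p^2/\ell^2},\qquad A(p)=a\,\frac{\varepsilon_a^2-E^2}{\varepsilon_a}\bigg|_{q^2=q_x^2+p^2/a^2}. \tag{11}$$

Here $a$ and $\ell$ are again the limiting values of $dz/dy$, and both may now be regarded as free parameters.

This model has positive kinetic and potential energies, and the correct spectrum on both sides of the surface. It is not derived from Eq. (3), and it has no ripplons. We shall see that its probabilities tend, as $q_x\to0$, to those of the self-consistent theory with the same two lengths.

## III. Asymptotic states and their flux

From now on we need only the following properties. The functions $A$ and $B$ are real, even and smooth, and their real zeros are simple. For some integer $\nu\ge0$, both $A/p^{2\nu}$ and $B/p^{2\nu}$ lie between positive constants at large $|p|$. Away from channel thresholds these conditions hold for Eq. (9) with $\nu=2$, and for Eq. (11) with $\nu=1$.

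By a scattering solution we mean a solution of Eq. (8) of the form

$$\lambda=n(y)\Big[\sum_{B(k)=0}c_k\,e^{iky}+\sum_{A(k)=0}c^a_k\,e^{iky-y/2}\Big]+\lambda_{\rm loc}. \tag{12}$$

The sums run over the real zeros. The remainder $\lambda_{\rm loc}$ has finite energy: it and its first $\nu$ derivatives are square integrable with weight $1/n$.

We adopt the current of excitations identified in Ref. [3], $j=v(|f|^2-|g|^2)$. Here $v$ is the normal group velocity, and $f$ and $g$ are the particle-hole and hole-particle amplitudes. Appendix A shows that in both models

$$j=C\,B'(k)\,|c_k|^2\quad\text{in the liquid},\qquad j=C\,A'(k)\,|c_k^a|^2\quad\text{in the vacuum}, \tag{13}$$

with the same constant $C>0$. The probability $P_{ij}$ is the outgoing flux in channel $j$ divided by the incoming flux, when only channel $i$ has an incoming wave.

## IV. The exact scattering matrix

To each open channel we assign a positive number,

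$$w_a=\coth(\pi ak_a),\qquad w_j=\tanh(\pi\ell k_j)\quad(j=p,-,+). \tag{14}$$

For general $A$ and $B$, a positive zero $k$ of $A$ is assigned $\coth\pi k$, and one of $B$ is assigned $\tanh\pi k$. We number the $N$ open channels so that $w_1>w_2>\dots>w_N$, and put $\tau_j=(-1)^{j-1}w_j$. For helium the order is always $a,+,-,p$, with the closed channels omitted.

**Main result.** *For any choice of the $N$ incoming amplitudes, Eq. (8) has exactly one scattering solution. The probabilities are*

$$P_{ij}=\frac{4w_iw_j}{(\tau_i+\tau_j)^2}\,r_ir_j,\qquad r_j=\prod_{l\ne j}\left|\frac{\tau_j+\tau_l}{\tau_j-\tau_l}\right| . \tag{15}$$

*They are symmetric and satisfy*

$$\sum_jP_{ij}=1,\qquad \sum_{j=1}^N(-1)^{j-1}\sqrt{P_{jj}}=\begin{cases}1,&N\text{ odd},\\0,&N\text{ even}.\end{cases} \tag{16}$$

The proof is given in Appendix B. Its starting point is that the Fourier transform of $\lambda$ is analytic in the strip $-\frac12<{\rm Im}\,p<0$. The liquid operator $B$ acts on one edge of this strip and the vacuum operator $A$ on the other. The variable $w=\tanh\pi p$ sends the two edges to $|w|<1$ and $|w|>1$, and Eq. (8) becomes a single boundary condition on the real axis.

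Equation (15) contains only the real zeros of $A$ and $B$. The evanescent modes, the weight $Z$ and the spectrum at other energies affect only the phases of the flux-normalised amplitudes. In particular, the two models of Sec. II have the same probabilities at normal incidence.

## V. Results

It is convenient to use $x_{ij}=|w_i-w_j|/(w_i+w_j)$, which lies between 0 and 1. For liquid channels $i$ and $j$,

$$x_{ij}=\frac{\sinh\pi\ell|k_i-k_j|}{\sinh\pi\ell(k_i+k_j)},\qquad x_{aj}=\frac{\cosh\pi(ak_a-\ell k_j)}{\cosh\pi(ak_a+\ell k_j)} . \tag{17}$$

In region V the reflection is total. With two open channels $P_{12}=1-x_{12}^2$. This gives the mode-change probability in region IV, and in regions I and VI it gives

$$P_{ja}=\frac{\sinh(2\pi ak_a)\,\sinh(2\pi\ell k_j)}{\cosh^2\pi(ak_a+\ell k_j)},\qquad j=p,+ . \tag{18}$$

In region II the normal reflection probabilities are $P_{jj}=r_j^2$, with

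$$r_a=\frac{x_{a+}x_{ap}}{x_{a-}},\quad r_+=\frac{x_{a+}x_{+-}}{x_{+p}},\quad r_-=\frac{x_{+-}x_{-p}}{x_{a-}},\quad r_p=\frac{x_{ap}x_{-p}}{x_{+p}} . \tag{19}$$

The other probabilities are

$$\begin{aligned}
P_{+a}&=(1-x_{a+}^2)\,\Lambda, & P_{-p}&=(1-x_{-p}^2)\,\Lambda,\\
P_{+-}&=(1-x_{+-}^2)\,\Lambda', & P_{pa}&=(1-x_{ap}^2)\,\Lambda',\\
P_{-a}&=(1-x_{a-}^2)\,r_ar_-,\quad & P_{+p}&=(1-x_{+p}^2)\,r_+r_p,
\end{aligned} \tag{20}$$

where

$$\Lambda=\frac{x_{ap}\,x_{+-}}{x_{a-}\,x_{+p}},\qquad \Lambda'=\frac{x_{a+}\,x_{-p}}{x_{a-}\,x_{+p}} . \tag{21}$$

Region III follows by setting $k_p=0$, that is, $x_{ap}=x_{+p}=x_{-p}=1$. We use this convention below.

**Normal reflection.** Apply $\sinh\alpha/\sinh\beta\le e^{\alpha-\beta}$, valid for $0<\alpha\le\beta$, to both factors of

$$\frac{x_{+-}}{x_{+p}}=\frac{\sinh\pi\ell(k_+-k_-)}{\sinh\pi\ell(k_+-k_p)}\;\frac{\sinh\pi\ell(k_++k_p)}{\sinh\pi\ell(k_++k_-)} .$$

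In regions II and III we obtain

$$0<P_{++}\le x_{a+}^2\,e^{-4\pi\ell(k_--k_p)} . \tag{22}$$

In region III, with $\ell=0.46$ Å and $k_-=1.4$ Å$^{-1}$, the exponential alone is about $3\times10^{-4}$. This gives a quantitative form to the momentum transfer argument of Ref. [3].

Equation (19) also shows that every $r_j$ is at most $x_{ap}$. Each of the six probabilities neglected in Ref. [7], namely the four $P_{jj}$, $P_{-a}$ and $P_{+p}$, is therefore at most $x_{ap}^2$. The first two lines of Eq. (20) are the exact form of the relations $P_{+a}=P_{-p}$ and $P_{+-}=P_{pa}$ proposed there.

**Comparison of $R^+$ and $R^-$ rotons.** From Eq. (15),

$$\frac{P_{+a}}{P_{-a}}=\frac{w_+}{w_-}\;\frac{w_a^2-w_-^2}{w_a^2-w_+^2}\;\frac1{x_{+p}\,x_{-p}}>1 . \tag{23}$$

The inequality follows from $w_a>w_+>w_-$, and so holds for every energy, angle and thickness. At the roton minimum $\Delta$ the ratio tends to $x_{+p}^{-2}$. In region III this equals 1, as found in Ref. [3]. When phonons are allowed it is larger than 1, so the asymmetry persists down to the threshold.

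**The bound on $R^-$ evaporation.** The definition of $x_{ij}$ gives $x_{a-}=(x_{a+}+x_{+-})/(1+x_{a+}x_{+-})$. In region III, where $r_+=x_{a+}x_{+-}$, this implies

$$1-x_{a-}^2=\frac{(1-x_{a+}^2)(1-x_{+-}^2)}{(1+r_+)^2}.$$

Inserting this in Eq. (20) and using $P_{+a}+P_{+-}=1-r_+^2$, we find

$$P_{-a}=\frac{P_{+a}P_{+-}}{\big(1+\sqrt{P_{++}}\big)^2}\le\frac{\big(1-\sqrt{P_{++}}\big)^2}{4}<\frac14 . \tag{24}$$

For $P_{++}\to0$ this reduces to the relation of Ref. [3]. In region II, $P_{-a}$ is the three-channel expression at the same $w_a$ and $w_\pm$, multiplied by $x_{ap}x_{-p}<1$. Hence $P_{-a}<x_{ap}x_{-p}/4$ there.

These bounds do not follow from unitarity and time reversal alone. Appendix C shows that those symmetries allow $P_{-a}$ to reach $(1+\sqrt{P_{++}})^2/4$ in region III. The value in Eq. (24) is the smallest they permit for given $P_{+a}$ and $P_{++}$.

**Thresholds and classical limit.** Near a parabolic roton minimum $x_{+-}\propto(E-\Delta)^{1/2}$. Both roton evaporation probabilities vanish with this power, and $P_{+-}\to1$. At the maxon $x_{-p}\to0$ and $\Lambda\to1$, so that $P_{-p}\to1$ and $P_{+a}$ joins Eq. (18) continuously.

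For a thick surface, $\ell\to\infty$ at fixed $a$, $E$ and $q_x$, Eqs. (17), (20) and (21) give

$$\ln P_{+a}=-2\pi\ell\,(k_--k_p)+O(1) \tag{25}$$

in regions II and III. Above the maxon, instead, $P_{+a}\to1-e^{-4\pi ak_a}$. We thus recover the classical barrier of Ref. [4], together with the exponent for tunnelling through it.

**Comparison with published calculations.** The sum rule in Eq. (16) contains no parameters. In region III it reads

$$\sqrt{P_{aa}}+\sqrt{P_{--}}-\sqrt{P_{++}}=1 . \tag{26}$$

The four rows of Table I of Ref. [3] give 1.000, 1.000, 1.000 and 0.998 for the left side. For those data, unitarity and time reversal would allow any value from about 0.96 to 1 (Appendix C).

In region II the rule is

$$\sqrt{P_{aa}}+\sqrt{P_{--}}=\sqrt{P_{++}}+\sqrt{P_{pp}} . \tag{27}$$

Table I of Ref. [7] gives 0.050 and 0.049 for the two sides. The quoted uncertainties of both tables are much larger than these differences, so the agreement is only suggestive. We have not proved the sum rule for the Orsay-Trento functional.

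The magnitude of $P_{+a}$ does depend on the functional. At normal incidence and $E=11$ K the wave numbers are approximately $k_a=0.80$, $k_p=0.62$, $k_-=1.63$ and $k_+=2.16$ Å$^{-1}$. Substitution in Eq. (20) gives $P_{+a}\simeq0.10$ for $\ell=a$ and $0.34$ for $\ell=a/2$. Reference [7] finds about 0.65, although its surface is thicker than either of ours. Moreover, by Eq. (25), $P_{+a}$ can be made arbitrarily small within our self-consistent family. The bulk density, chemical potential and dispersion law therefore do not determine the evaporation probability.

## VI. Conclusions and perspectives

We have obtained an exact solution for quantum evaporation in the presence of rotons. The main points are the following:

- The functionals of Sec. II reproduce a prescribed phonon-roton spectrum, and both their ground state surface and their scattering problem at normal incidence are exactly solvable.
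- Equation (15) gives every one-to-one probability. With the model of Sec. II C it covers all six regions of the spectrum.
- The qualitative findings of Refs. [3,7] are proved within these models. The one-parameter relations of those papers are replaced by the exact relations (20), (24), (26) and (27).

Two problems remain open:

- A self-consistent solution at oblique incidence, which would also contain ripplons.
- The inclusion of the van der Waals tail and of inelastic processes [9], which a quantitative comparison with experiment requires.

The present formulae can serve as a test for numerical schemes which address these problems.

## Appendix A: Linearised equations and currents

The least action principle with the energy (3) gives

$$\dot\rho+2(\rho\theta')'=0,\qquad \dot\theta+\frac{\delta\Omega}{\delta\rho}=0 . \tag{A1}$$

We linearise around $\rho=n$ and define $\xi$ by $2\theta'=-i\omega\xi$. The first equation gives $\delta\rho=-(n\xi)'$. Since $n'=n(1-n)$,

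$$\delta s=(\delta\rho/n)'+\delta\rho=-[\xi'+(1-n)\xi]'-(n\xi)'=-(\xi''+\xi').$$

Both $s$ and the optimal $\lambda$ vanish in the ground state. To first order, stationarity with respect to $\lambda$ therefore reads $(1/n+K)\lambda=-\delta s$. This is the first of Eqs. (7).

To the same order $\delta\Omega/\delta\rho=-\frac12(\lambda-\lambda'/n)$, so that

$$-2i\omega\theta=\lambda-\lambda'/n . \tag{A2}$$

Differentiation gives $-\omega^2\xi=(\lambda'-\lambda'')/n$, which is the second of Eqs. (7). Eliminating $\xi$ we get

$$(\partial^2+\partial)(1+e^{-y})(\partial^2-\partial)\lambda=\omega^2(1+K+e^{-y})\lambda .$$

Equations (8) and (9) now follow from Eq. (6) and the identities

$$(\partial^2+\partial)(\partial^2-\partial)=p^2(1+p^2),$$

$$(\partial^2+\partial)\,e^{-y}\,(\partial^2-\partial)=e^{-y/2}\big(p^2+\tfrac14\big)^2e^{-y/2}.$$

To calculate the current, write $\delta\Psi=fe^{-i\omega t}+g^*e^{i\omega t}$. Then $f+g=\delta\rho/\sqrt n$ and $f-g=2i\sqrt n\,\theta$, whence $|f|^2-|g|^2={\rm Re}\,(2i\theta\,\delta\rho^*)$.

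For a bulk wave $\lambda=ce^{iky}$ we have $\delta\rho=-ik\xi$ and $2\theta=-\omega\xi/k$. Therefore

$$|f|^2-|g|^2=\omega|\xi|^2=\frac{k^2(1+k^2)}{\omega^3}|c|^2=\frac{1+K(k)}{\omega}|c|^2 .$$

At a zero of $B$ one has $B'=2\omega(1+K)v$.

For an atom, $\lambda\simeq ce^{(1/2+ik)y}$ and $n\simeq e^y$, with $\omega=k^2+\frac14$. Equation (7) gives $n\xi=-\lambda/\omega$, and

$$f+g=f-g=-\big(\tfrac12+ik\big)\sqrt n\,\xi .$$

Thus $g=0$ and $|f|^2=|c|^2/\omega$, while $A'=2\omega v$. This proves Eq. (13) with $C=1/2\omega^2$. The transformation of Sec. II B leaves both $\xi$ and the product of density and group velocity unchanged, so it does not alter the fluxes.

In the model (11), a bulk wave has $|\delta\rho|^2=\rho_0Z(|f|^2-|g|^2)$ by the definition of $Z$, and $B'=2\hbar v/Z$. An atom has $\delta\rho=\sqrt{\rho_0}\,e^{y/2}f$ and $A'=2\hbar v$. Equation (13) again holds, now with $C=1/(2\hbar\rho_0)$.

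## Appendix B: Solution of the scattering problem

We denote by $H^2_\pm$ the Hardy spaces of the upper and lower half planes. We use their standard properties [17]: boundary values are attained in $L^2$, and the Cauchy kernels are reproducing kernels with dense span.

### 1. Reduction to bounded $A$ and $B$

Put

$$\tilde\lambda=(1+\partial)^\nu\lambda,\qquad \tilde B=\frac{B}{(1+p^2)^\nu},\qquad \tilde A=\frac{A}{(\frac94+p^2)^\nu}.$$

Since $1+ip$ does not vanish for $-\frac12\le{\rm Im}\,p\le0$, this maps the functions (12) bijectively onto the corresponding class with $\nu=0$. The amplitudes are multiplied by $(1+ik)^\nu$ in the liquid and by $(\frac32+ik)^\nu$ in the vacuum. The fluxes (13) are therefore unchanged. Equation (8) becomes

$$(1-\partial)^\nu\big[\tilde B\tilde\lambda+e^{-y/2}\tilde Ae^{-y/2}\tilde\lambda\big]=0 .$$

Both $\tilde B\tilde\lambda$ and $\tilde Ae^{-y/2}\tilde\lambda$ belong to $L^2$, because the zeros of $\tilde B$ and $\tilde A$ cancel the poles of the Fourier transforms. The bracket is thus square integrable at $+\infty$. The kernel of $(1-\partial)^\nu$ consists of polynomials times $e^y$, so the bracket vanishes. We may therefore assume $\nu=0$.

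### 2. Mapping onto a half plane

Let $\hat\lambda(p)=\int\lambda e^{-ipy}dy$ for $-\frac12<{\rm Im}\,p<0$. The variable $w=\tanh\pi p$ maps this strip onto the lower half plane. Define

$$u(w)=\cosh(\pi p)\,\hat\lambda(p).$$

For $-1<{\rm Im}(p-\kappa)<0$, Euler's beta integral gives

$$\int n\,e^{i(\kappa-p)y}dy=\frac{\pi}{i\sinh\pi(p-\kappa)} .$$

Hence

$$\lambda=n\,e^{i\kappa y}\quad\longmapsto\quad u=\frac{\pi}{i\cosh\pi\kappa}\;\frac1{w-\tanh\pi\kappa}. \tag{B1}$$

For $\zeta$ in the strip, let $e_\zeta=ne^{i\bar\zeta y}$. In $L^2(dy/n)$ one has $\langle e_\zeta,\lambda\rangle=\hat\lambda(\zeta)$, so these functions have dense span. By Eq. (B1), the image of $e_\zeta$ is $2\pi^2/\cosh\pi\bar\zeta$ times the Cauchy kernel $[2\pi i(w-\tanh\pi\bar\zeta)]^{-1}$ of $H^2_-$. The scalar products of the images are then $2\pi^2$ times those of the $e_\zeta$. Consequently $\lambda\mapsto u$ is a multiple of a unitary map from $L^2(dy/n)$ onto $H^2_-$.

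Reflecting $y$ gives a second statement. The map $G\mapsto h(w)=\cosh(\pi p)\hat G(p)$, with $0<{\rm Im}\,p<\frac12$, takes $L^2\big((1+e^y)dy\big)$ onto $H^2_+$.

Equation (B1) also applies to the waves in Eq. (12), with $\kappa=k$ in the liquid and $\kappa=k+i/2$ in the vacuum. Therefore $\lambda$ has the form (12) if and only if

$$u(w)-\sum_{\tau=\pm w_j}\frac{\beta_\tau}{w-\tau}\in H^2_- . \tag{B2}$$

The residue belonging to a wave of amplitude $c$ is $\beta_\tau=\pi c/(i\cosh\pi\kappa)$.

### 3. The Wiener-Hopf problem

Define a function $J$ on the real axis by

$$J(\tanh\pi k)=B(k),\qquad J(\coth\pi k)=A(k).$$

Equation (8) states that there is a function $G$ such that

$$G=B\lambda,\qquad e^{y/2}G=-A\,e^{-y/2}\lambda . \tag{B3}$$

Both right sides are in $L^2$, so the transform $h$ of $G$ is in $H_+^2$. In Fourier space Eqs. (B3) read

$$\hat G(k)=B(k)\hat\lambda(k),\qquad \hat G(k+\tfrac i2)=-A(k)\hat\lambda(k-\tfrac i2).$$

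Since $\cosh\pi(k\pm\frac i2)=\pm i\sinh\pi k$, they combine into

$$J(w)\,u(w)=h(w)\quad\text{for real }w,\qquad h\in H^2_+ . \tag{B4}$$

Conversely, if $u$ obeys Eq. (B2) and $Ju\in H_+^2$, the preimage $G$ of $Ju$ obeys Eqs. (B3). The scattering problem is thus equivalent to Eqs. (B2) and (B4).

### 4. Factorisation

The function $J$ is bounded and has simple zeros at $\pm w_j$. Away from these points it is bounded away from zero. This includes infinity, since the even function $A$ cannot have a simple zero at the origin. Also, $J$ is positive on both sides of $w=\pm1$. Hence

$$J(w)=\sigma R(w)\frac{Q(w)}{(1+w^2)^N},\qquad Q(w)=\prod_{j=1}^N(w^2-w_j^2).$$

Here $\sigma=\pm1$, and $R$ lies between positive constants and is smooth except at $\pm1$.

For ${\rm Im}\,w>0$ put

$$F(w)=\exp\Big\{\frac1{2\pi i}\int\!dw'\Big[\frac1{w'-w}-\frac{w'}{1+w'^2}\Big]\ln R(w')\Big\},$$

and in the lower half plane put $F^\sharp(w)=\overline{F(\bar w)}$. The function $\ln|F|$ is half the Poisson integral of $\ln R$. Thus $F$ and $1/F$ are bounded, and $FF^\sharp=R$ on the real axis. Near each $\pm w_j$, $F$ is smooth up to the axis.

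Equation (B4) now becomes

$$\frac{u\,F^\sharp Q}{(w-i)^N}=\sigma\,\frac{h\,(w+i)^N}{F}\equiv U(w).$$

The left side belongs to $(w-i)^NH_-^2$ and the right side to $(w+i)^NH_+^2$. Their boundary values agree, so by Morera's theorem $U$ is entire.

The Hardy space estimate gives $|U|\le{\rm const}\,(1+|w|)^N|{\rm Im}\,w|^{-1/2}$. Averaging over unit discs yields $U=O(|w|^N)$, so $U$ is a polynomial. Its degree is at most $N-1$, because $U/(w+i)^N$ is square integrable on the real axis. Therefore

$$u(w)=\frac{U(w)\,(w-i)^N}{F^\sharp(w)\,Q(w)} . \tag{B5}$$

Conversely, take any polynomial $U$ of degree at most $N-1$. After subtraction of its poles, the function (B5) is bounded and is $O(1/|w|)$ in the lower half plane, so it satisfies Eq. (B2). Also $Ju=\sigma FU/(w+i)^N\in H_+^2$. Equation (B5) thus gives all the scattering solutions. They are smooth, since $\hat\lambda=u/\cosh\pi p$ decays exponentially.

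### 5. Probabilities

At a liquid zero, $J'=B'(k)\cosh^2(\pi k)/\pi$. At a vacuum zero, $J'=-A'(k)\sinh^2(\pi k)/\pi$. By Eq. (13), the flux directed away from the surface is in both cases

$$\frac C\pi\,J'(\tau)\,|\beta_\tau|^2=\frac{C\sigma}{\pi}\,\frac{|U(\tau)|^2}{Q'(\tau)} . \tag{B6}$$

The function $F$ has cancelled.

The polynomial $Q'$ is odd and alternates in sign at consecutive zeros of $Q$. The incoming waves therefore correspond either to all the points $\tau_j$ or to all the points $-\tau_j$. Equation (15) is unchanged by a common change of sign, so we treat the first case.

Prescribing the incoming amplitudes means prescribing $U(\tau_1),\dots,U(\tau_N)$. These values determine a unique polynomial of degree at most $N-1$, which proves existence and uniqueness.

For incidence in channel $i$ alone, take $U=\prod_{l\ne i}(w-\tau_l)$. Let

$$\alpha_j=\prod_l(\tau_j+\tau_l),\qquad \gamma_j=\prod_{l\ne j}(\tau_j-\tau_l).$$

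Then $Q'(\tau_j)=\alpha_j\gamma_j$, $U(\tau_i)=\gamma_i$ and $|U(-\tau_j)|=|\alpha_j/(\tau_i+\tau_j)|$. Equation (B6) gives

$$P_{ij}=\frac{|U(-\tau_j)|^2\,|Q'(\tau_i)|}{|U(\tau_i)|^2\,|Q'(\tau_j)|}=\frac1{(\tau_i+\tau_j)^2}\left|\frac{\alpha_i\alpha_j}{\gamma_i\gamma_j}\right| .$$

Since $|\alpha_j/\gamma_j|=2w_jr_j$, this is Eq. (15).

The rational function $U^2/Q$ is $O(w^{-2})$ at infinity, so its residues sum to zero. By Eq. (B6) this is the conservation of flux, the first of Eqs. (16).

Finally, consider the function $w^{-1}\prod_l(w+\tau_l)/(w-\tau_l)$, whose finite residues sum to 1. Its residue at the origin is $(-1)^N$. Its residue at $\tau_j$ is $2(-1)^{j-1}r_j$, because $(\tau_j+\tau_l)/(\tau_j-\tau_l)$ is negative precisely for $l<j$. As $P_{jj}=r_j^2$, the second of Eqs. (16) follows.

## Appendix C: Unitarity in the presence of $R^+$ normal reflection

Here $S$ is any symmetric unitary matrix for the channels $a,+,-$. The results therefore apply in region III to any elastic, time reversal invariant theory.

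Let $r=\sqrt{P_{++}}<1$. We choose the channel phases so that $S_{++}=r$ and $(S_{+a},S_{+-})=\sqrt{1-r^2}\,\mathbf e$, where $\mathbf e=(e_a,e_-)$ is a real unit vector. Let $T$ be the $2\times2$ block of the channels $a$ and $-$, and let $\mathbf e_\perp=(e_-,-e_a)$.

Orthogonality of the rows gives $T\mathbf e=-r\mathbf e$. Symmetry and unitarity then give $T\mathbf e_\perp=e^{i\phi}\mathbf e_\perp$, so that

$$T=-r\,\mathbf e\,\mathbf e^{T}+e^{i\phi}\,\mathbf e_\perp\mathbf e_\perp^{T}.$$

Every choice of $\mathbf e$ and $\phi$ yields an admissible matrix. We have $P_{-a}=|r+e^{i\phi}|^2e_a^2e_-^2$ and $P_{+a}P_{+-}=(1-r^2)^2e_a^2e_-^2$. This gives the sharp bounds

$$\frac{P_{+a}P_{+-}}{(1+r)^2}\le P_{-a}\le\frac{P_{+a}P_{+-}}{(1-r)^2}\le\frac{(1+r)^2}{4}. \tag{C1}$$

The triangle inequality for the diagonal elements of $T$, together with $|{\rm tr}\,T|\ge1-r$, gives

$$1-r\le\sqrt{P_{aa}}+\sqrt{P_{--}}\le1+r . \tag{C2}$$

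By Eqs. (24) and (26), the exact solution corresponds to $\phi=\pi$. It attains the lower bound in Eq. (C1) and the upper bound in Eq. (C2).
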